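\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\bF}{\overline F}
\newcommand{\bnu}{\overline\nu}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\vs}{{\boldsymbol s}}
\newcommand{\vt}{{\boldsymbol t}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\RV}{\mathrm{RV}}

\begin{document}

\title[Extremes of stable-regenerative models]{Universality of the phase transition for extremes of stable-regenerative models}
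\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable-regenerative model of multiplicity $p$ is a stationary sequence of $p$-fold stochastic integrals, built from a Poisson family of weighted renewal processes with tail index $\beta\in(0,1)$. Bai and Wang showed that its extremes undergo a phase transition at $\beta_p:=p\beta-p+1=0$. They assumed stable weights, an exact power tail for the renewal law, and a local regularity condition. We prove that the same transition, with the same limit random sup-measures, occurs for every symmetric L\'evy measure with a regularly varying tail of any index $\alpha>0$, and for every aperiodic renewal law with a regularly varying tail. For a class of models containing all stable ones and the whole critical regime, we also prove point-process convergence and a functional stable limit theorem whenever $\beta_p\le0$.
\end{abstract}
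\maketitle

\section{Introduction and main results}

\subsection{Background}
Stationary stable processes driven by null-recurrent Markov chains go back to Rosi\'nski and Samorodnitsky \cite{RS}, and they are now standard examples of long-range dependence. Their extremes are best described by the random sup-measures
\[
M_n(G):=\max_{k/n\in G}X_k,\qquad G\subset[0,1]\text{ open}.
\]
We refer to \cite{OTV} for the space $\mathrm{SM}$ of sup-measures on $[0,1]$. We use only that weak convergence in $\mathrm{SM}$ follows from convergence of the joint laws over finitely many open intervals. Limits of $M_n$ built from stable regenerative sets were found by Lacaux and Samorodnitsky \cite{LS} and by Samorodnitsky and Wang \cite{SW}.

Bai, Owada and Wang \cite{BOW} introduced a version of these processes given by $p$-fold integrals, and studied its partial sums when $\beta_p>0$. Bai and Wang \cite{BW} then found the limit of $M_n$ for all $\beta$ and $p$, under the assumptions \eqref{eq:BW} below. The limit has long-range clustering if $\beta_p>0$ and is independently scattered if $\beta_p\le0$. They left open the effect of slowly varying factors in the two tails that define the model. They also left open point-process convergence and the behavior of partial sums for $\beta_p\le0$.

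The tail process is identified in \cite{BWtail}, and an analogue of the model for multiple extremal integrals is studied in \cite{BC}. The closest later result is due to Bai, Kulik and Wang \cite{BKW}. They prove convergence of the point process of clusters, and of the partial sums, for $p=2$, $\beta<1/2$ and positive stable weights with $\alpha<1$, under the same assumptions on the renewal law as in \cite{BW}.

\subsection{Stable-regenerative models with regularly varying tails}
Write $\RV_\theta$ for the functions regularly varying at infinity with index $\theta$. Let $F$ be a distribution on $\N=\{1,2,\dots\}$, and let $\nu$ be a measure on $(0,\infty)$ with $\int(1\wedge x^2)\nu(dx)<\infty$. Put $\bF=1-F$ and $\bnu(x)=\nu((x,\infty))$. Our standing assumption is
\begin{equation}\label{eq:A}
F\text{ is aperiodic},\qquad \bF\in\RV_{-\beta}\text{ with }\beta\in(0,1),\qquad \bnu\in\RV_{-\alpha}\text{ with }\alpha>0.
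\end{equation}
Let $\tau\ni0$ be the renewal set with interarrival law $F$, and let $u(k)=\PP(k\in\tau)$. Let $\mu$ be the law of $R=d+\tau$ when the delay $d\in\N$ has the infinite distribution with masses $\bF(d-1)$. Then
\[
\mu(k_1,\dots,k_m\in R)=u(k_2-k_1)\cdots u(k_m-k_{m-1}),\qquad 1\le k_1<\dots<k_m.
\]
In particular $\mu$ is shift-invariant and $\mu(k\in R)=1$.

Let $\rho$ be the symmetric measure on $\R\setminus\{0\}$ with $\rho(|x|>t)=\bnu(t)$. The points $z_i=(x_i,R_i)$ of a Poisson process with intensity $\rho\otimes\mu$ are called \emph{particles}. We call $x_i$ the \emph{weight} of $z_i$, and say that $z_i$ \emph{visits} the times in $R_i$. The model is the stationary sequence
\begin{equation}\label{eq:X}
X_k:=\sum_{i_1<\dots<i_p}x_{i_1}\cdots x_{i_p}\ind{k\in R_{i_1}\cap\dots\cap R_{i_p}},\qquad k\in\N.
\end{equation}
Thus $X_k$ is the elementary symmetric polynomial $e_p$ of the weights visiting $k$. The sum is the limit in probability of the finite sums over $|x_i|>\epsilon$; see Section \ref{sec:small}. The setting of \cite{BW} is
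\begin{equation}\label{eq:BW}
\bnu(x)=x^{-\alpha}\text{ with }\alpha<2,\qquad \bF(n)\sim C_Fn^{-\beta},\qquad \sup_n\frac{n(F(n)-F(n-1))}{\bF(n)}<\infty.
\end{equation}
Aperiodicity in \eqref{eq:A} costs nothing: if $F$ has period $d$, then \eqref{eq:X} consists of $d$ independent interlaced copies of an aperiodic model.

Throughout, we write
\[
\beta_r:=1-r(1-\beta),\quad q:=\min\{r:\beta_r\le0\}\ge2,\quad w_n:=\sum_{k=0}^{n-1}\bF(k),\quad U_r(n):=\sum_{0\le k\le n}u(k)^r,
\]
and we fix $b_n$ with $w_n\bnu(b_n)\to1$. Since $w_n=\mu(R\cap[1,n]\ne\emptyset)$, the largest weight visiting $[1,n]$ is of order $b_n=n^{(1-\beta)/\alpha+o(1)}$.

\subsection{Main results}
Consider four independent families: the arrival times $\Gamma_i$ of a standard Poisson process, Rademacher variables $\varepsilon_i$, uniform variables $T_i$ on $(0,1)$, and random closed sets $\cR_i$, the last three being i.i.d. Each $\cR_i$ is the trace on $[0,1]$ of a $\beta$-stable regenerative set shifted by an independent $\mathrm{Beta}(1-\beta,1)$ variable. The two limits in \cite{BW} are
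\begin{align*}
\cM^{\rm is}_\alpha(G)&:=\sup\{\Gamma_i^{-1/\alpha}:T_i\in G\},\\
\cM_{\alpha,\beta,p}(G)&:=\sup\Big\{e_p\big((\varepsilon_i\Gamma_i^{-1/\alpha})_{i\in S}\big):\ p\le|S|<\infty,\ G\cap\bigcap_{i\in S}\cR_i\neq\emptyset\Big\}.
\end{align*}
Our main result removes all three restrictions in \eqref{eq:BW}.

\begin{Thm}\label{thm:main}
Assume \eqref{eq:A} and let $p\in\N$. The following hold in $\mathrm{SM}$.
\begin{enumerate}[(i)]
\item If $\beta_p>0$, then $M_n/b_n^p\Rightarrow\cM_{\alpha,\beta,p}$.
\item If $\beta_p\le0$, then $M_n/c_n\Rightarrow\cM_\alpha^{\rm is}$, where $c_n=n^{1/\alpha+o(1)}$ is defined in \eqref{eq:cn}. If $p=q$, and in particular if $\beta_p=0$, then $c_n$ is determined up to asymptotic equivalence by
\begin{equation}\label{eq:cnq}
\frac{n}{2\,p!\,U_p(n)}\;\nu^{\otimes p}\{\x\in(0,b_n]^p:x_1\cdots x_p>c_n\}\to1.
\end{equation}
\end{enumerate}
\end{Thm}

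The normalization has a closed form when
\begin{equation}\label{eq:log}
\bnu(x)\sim x^{-\alpha}(\alpha\log x)^\gamma\quad\text{for some }\gamma\in\R.
\end{equation}
Put $\vartheta:=1/U_p(\infty)\in[0,1)$. It is positive if $\beta_p<0$, by Lemma \ref{lem:ren}.

\begin{Prop}\label{prop:const}
Assume \eqref{eq:A} and \eqref{eq:log}. If $\beta_p=0$, then
\[
c_n^\alpha\sim\frac{(p^{-1}\log n)^{p\gamma}}{2\,p!\,(p-1)!}\,\frac n{U_p(n)}\,\log^{p-1}\Big(\frac{w_n^pU_p(n)}n\Big).
\]
If $\beta_p<0$, and either $\gamma>-1$ or $p=q$, then
\[
c_n^\alpha\sim\frac{\vartheta J}{2\,p!}\,n(\log n)^{p(\gamma+1)-1},\qquad
J:=\int_{\substack{s_1+\dots+s_p=1\\0<s_i<1-\beta}}(s_1\cdots s_p)^\gamma\,ds_1\cdots ds_{p-1}.
\]
\end{Prop}

Our second theorem describes the clusters of extremes. Let $Z,Z_1,Z_2,\dots$ be i.i.d.\ and independent of the families above. If $\vartheta>0$, then $Z/\vartheta$ is geometric on $\N$ with parameter $\vartheta$. If $\vartheta=0$, then $Z$ is standard exponential.

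\begin{Thm}\label{thm:pp}
Assume \eqref{eq:A} and $\beta_p\le0$. Assume also that $p=q$, or that \eqref{eq:log} holds with $\gamma>-1$. Then, for the vague topology on $([-\infty,\infty]\setminus\{0\})\times[0,1]$,
\begin{equation}\label{eq:pp}
\frac1{U_p(n)}\sum_{k=1}^n\delta_{(X_k/c_n,\,k/n)}\Rightarrow\sum_{i=1}^\infty Z_i\,\delta_{(\varepsilon_i(\Gamma_i/2)^{-1/\alpha},\,T_i)}.
\end{equation}
If moreover $\alpha<2$, then in $D[0,1]$ with the $M_1$ topology,
\begin{equation}\label{eq:fclt}
\frac1{c_nU_p(n)}\sum_{k\le nt}X_k\Rightarrow\sum_{i=1}^\infty\varepsilon_iZ_i(\Gamma_i/2)^{-1/\alpha}\ind{T_i\le t}.
\end{equation}
The limit in \eqref{eq:fclt} is a symmetric $\alpha$-stable L\'evy process.
\end{Thm}

Theorem \ref{thm:pp} covers every model of \cite{BW} with $\beta_p\le0$. For $\beta_p<0$ it contains the point-process convergence predicted in \cite{BW,BWtail}.

\subsection{Comments}
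\begin{Rem}
Under \eqref{eq:BW}, Proposition \ref{prop:const} gives back the constants of \cite{BW}. If $\beta_p=0$, then $U_p(n)\sim(C_F\Gamma(\beta)\Gamma(1-\beta))^{-p}\log n$. If $\beta_p<0$, inclusion--exclusion shows that $(p-1)!J$ is the constant $\mathsf D_{\beta,p}$ of that paper.
\end{Rem}

\begin{Rem}
Slowly varying factors leave the limit sup-measure unchanged, but they affect finer properties. Let $\beta_p=0$ and $\bF(n)\sim n^{-\beta}(\log n)^\lambda$. The proof of Lemma \ref{lem:ren} gives $U_p(n)\asymp\sum_{k\le n}w_k^{-p}$. So the critical clusters have finite geometric size if $\lambda p>1$, and diverging size otherwise.

Next let $p=2$ and $\beta<1/2$, with $\gamma<-1$ in \eqref{eq:log}. Configurations with one weight of order $x$ and the others of order one give $\PP(X_1>x)\ge c\,\bnu(x)$. Hence $n\PP(X_1>c_n)\ge c(\log n)^{-\gamma-1}\to\infty$. The extremal index, which is positive for stable weights, is now zero, although the clusters in \eqref{eq:pp} remain finite.
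\end{Rem}

\begin{Rem}
As in \cite{BW,BKW}, the case $\beta_p\le0$ rests on a two-moment Poisson approximation in the spirit of \cite{AGG}. The explicit estimates of those papers are not available under \eqref{eq:A}. The strong renewal theorem can fail when $\beta\le1/2$ (see \cite{CD}), and we must allow extreme values in which only $r<p$ factors are large. We therefore treat the small weights as a random environment and never compute the cluster intensity. Its regular variation comes from moving mass between factors (Lemma \ref{lem:prod}). The second moments come from an inequality for subadditive set functions (Lemma \ref{lem:cap}).
\end{Rem}

\begin{Rem}
The additional hypothesis of Theorem \ref{thm:pp} ensures that all $p$ factors of an extreme value are large. Outside it, Theorem \ref{thm:main} still applies, but we identify neither the cluster law nor a formula for $c_n$ simpler than \eqref{eq:cn}.
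\end{Rem}

Section \ref{sec:prel} collects the tools. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:super} and \ref{sec:sub}. Section \ref{sec:cl} proves Proposition \ref{prop:const} and Theorem \ref{thm:pp}.

\section{Preliminary results}\label{sec:prel}
The letters $c,C$ denote positive constants that may change from line to line. We write $[\x]$ for the product of the coordinates of $\x$, and $[\z]$ for the product of the weights in a finite set $\z$ of particles. Expectations of sums over sets of particles are computed by the multivariate Mecke formula \cite[Chapter 4]{LP}.

\subsection{Intersections of renewal processes}
Let $\tau^{(r)}$ be the intersection of $r$ independent copies of $\tau$. It is a possibly terminating renewal set with mass function $u^r$. Put $\bF_r(k)=\PP(\tau^{(r)}\cap[1,k]=\emptyset)$. Let $\mu_{n,r}$ be the image of $\mu^{\otimes r}$ under $(R_1,\dots,R_r)\mapsto R_1\cap\dots\cap R_r\cap[1,n]$, with the empty set discarded. Decomposing according to the last point shows that its total mass is $w_{n,r}:=\sum_{k=0}^{n-1}\bF_r(k)$. Consequently, for $k\le n$,
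\begin{equation}\label{eq:first}
\mu_{n,r}(\min R=k)=\bF_r(k-1),\quad\text{and given }\min R=k,\quad R\overset d=(k+\tau^{(r)})\cap[1,n].
\end{equation}
The next lemma needs no local assumption on $F$. Finer results under such assumptions are in \cite{AB}.

\begin{Lem}\label{lem:ren}
Let $r\ge1$.
\begin{enumerate}[(i)]
\item If $\beta_r>0$, then $U_r\in\RV_{\beta_r}$ and $\bF_r\in\RV_{-\beta_r}$. Moreover $w_{n,r}/w_n^r$ has a positive limit that depends only on $\beta$ and $r$.
\item If $\beta_r\le0$, then $U_r\in\RV_0$, $\bF_r(n)\sim1/U_r(n)$, and $w_{n,r}\sim n/U_r(n)=o(w_n^r)$. If $\beta_r<0$, then $U_r$ is bounded.
\end{enumerate}
\end{Lem}
\begin{proof}
The generating functions of $\bF_r$ and $u^r$ have product $1/(1-s)$. By Karamata's Tauberian theorem, for $\theta\in[0,1)$ we have $U_r\in\RV_\theta$ if and only if $\bF_r\in\RV_{-\theta}$, and then
\begin{equation}\label{eq:kar}
U_r(n)w_{n,r}\sim\frac n{\Gamma(1+\theta)\Gamma(2-\theta)}.
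\end{equation}
This gives (i) for $r=1$. For $\beta>1/2$, the theorem of Garsia and Lamperti \cite{GL} states that \eqref{eq:A} alone implies
\begin{equation}\label{eq:GL}
u(n)w_n\to1/(\Gamma(\beta)\Gamma(2-\beta)).
\end{equation}
If $r\ge2$ and $\beta_r>0$, then $\beta>1/2$, so (i) follows from \eqref{eq:kar} and \eqref{eq:GL}.

Let $\beta_r\le0$. For fixed $i\ge1$, the sum of $u(k)$ over $2^{-i}n<k\le2^{1-i}n$ is asymptotic to $(2^\beta-1)2^{-i\beta}U_1(n)$, and $U_1(n)\asymp n/w_n$. By Jensen's inequality, the sum of $u(k)^r$ over this range is eventually at least $c\,2^{-i\beta_r}n/w_n^r\ge c\,n/w_n^r$, with $c$ independent of $i$. Hence $n/w_n^r=o(U_r(n))$. In view of \eqref{eq:kar}, it remains to prove that $U_r$ is bounded if $\beta_r<0$, and that
\begin{equation}\label{eq:dyadic}
U_r(2n)-U_r(n)=O(n/w_n^r)\quad\text{if }\beta_r=0.
\end{equation}

Let $\hat f$ be the generating function of $F$, so that $\hat u=1/(1-\hat f)$ is that of $u$. As $t\to0$ we have $1-\operatorname{Re}\hat f(e^{it})\asymp\bF(1/|t|)$ by \cite[Theorem 8.1.10]{BGT}. By aperiodicity, the left side is positive for $0<|t|\le\pi$. Also $1-s^k\cos kt\ge\max\{1-s^k,(1-\cos kt)/2\}$. Therefore
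\[
|1-\hat f(se^{it})|\ge c\max\{\bF(1/(1-s)),\bF(1/|t|)\},\qquad 0\le s<1,\ 0<|t|\le\pi.
\]
If $\beta_r<0$, then $\beta r/(r-1)<1$. So $\hat u(se^{i\cdot})$ is bounded in $L^{r/(r-1)}$ uniformly in $s$, and $u\in\ell^r$ by the Hausdorff--Young inequality.

If $\beta_r=0$ and $r\ge3$, then \eqref{eq:dyadic} follows from \eqref{eq:GL}. If $r=2$ and $\beta=1/2$, take $s=1-1/n$. By convexity, $|\hat f'(se^{it})|\le\hat f'(s)\le n(1-\hat f(s))\le Cn\bF(n)$. Parseval's identity for $\hat u'=\hat f'/(1-\hat f)^2$ gives
\[
n^2(U_2(2n)-U_2(n))\le Cn^2\bF(n)^2\int_0^\pi\bF(n\wedge t^{-1})^{-4}dt\le Cn\bF(n)^{-2}.
\]
This is \eqref{eq:dyadic}, since $w_n\asymp n\bF(n)$.
\end{proof}

If $\beta_r\le0$ and $\epsilon\in(0,1)$, the renewal property at the first point after $\epsilon n$ yields
\begin{equation}\label{eq:gap}
\PP\big(\tau^{(r)}\cap(\epsilon n,2n]\ne\emptyset\big)\le\frac{U_r(3n)-U_r(\epsilon n)}{U_r(n)}\to0.
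\end{equation}

By a \emph{capacity} we mean a finite, increasing, subadditive and translation-invariant function $\Phi$ on finite sets of integers, with $\Phi(\emptyset)=0$. Part (i) below adapts the classical Kac moment argument for occupation times.

\begin{Lem}\label{lem:cap}
\begin{enumerate}[(i)]
\item Every capacity satisfies $\int\Phi^2d\mu_{n,r}\le4w_{n,r}^{-1}\big(\int\Phi\,d\mu_{n,r}\big)^2$.
\item Let $\beta_r\le0$ and let $\Phi_n$ be any nonzero capacities. Under the probability measure proportional to $\Phi_n\,d\mu_{n,r}$, we have $(\min R,\max R)/n\Rightarrow(T_1,T_1)$.
\end{enumerate}
\end{Lem}
\begin{proof}
For a finite set $A$, let $d_k=\Phi(A\cap(-\infty,k])-\Phi(A\cap(-\infty,k))\ge0$. By subadditivity,
\[
\Phi(A)^2\le2\sum_kd_k\sum_{l\ge k}d_l\le2\sum_{k\in A}d_k\,\Phi(A\cap[k,\infty)).
\]
Put $\phi=\E\Phi(\tau^{(r)}\cap[0,n])$. The renewal property at $k$ gives
\begin{equation}\label{eq:kac}
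\int\Phi^2d\mu_{n,r}\le2\phi\int\Phi\,d\mu_{n,r},\qquad \E\Phi(\tau^{(r)}\cap[0,n])^2\le2\phi^2.
\end{equation}
By \eqref{eq:first}, subadditivity and shift invariance, $w_{n,r}\phi\le\int\Phi\,d\mu_{2n,r}\le2\int\Phi\,d\mu_{n,r}$. This proves (i).

For (ii), define $\phi_n$ from $\Phi_n$ in the same way. By \eqref{eq:kac} and the Cauchy--Schwarz inequality, the event in \eqref{eq:gap} contributes $o(\phi_n)$ to $\phi_n$. Hence the mean of $\Phi_n(R)$ given $\min R=k$, which never exceeds $\phi_n$, is asymptotic to $\phi_n$ uniformly in $k\le(1-\epsilon)n$. Sets of diameter greater than $\epsilon n$ contribute $o(\phi_n)$ to this mean, uniformly in $k\le n$. The claim follows from \eqref{eq:first} and the slow variation of $\bF_r$.
\end{proof}

\subsection{Small weights}\label{sec:small}
Let $Y_k^j(a)$ be the sum \eqref{eq:X} with $p$ replaced by $j$, restricted to particles with $|x_i|\le a$. Put $Y^0_k(a)=1$. The random signs make the terms orthogonal, so the sum converges in $L^2$. Its second moment is $\sigma(a)^{2j}/j!$, where $\sigma(a)^2=\int_{(0,a]}x^2\nu(dx)$. Only finitely many particles with $|x_i|>a$ visit $k$. Thus \eqref{eq:X} is well defined, and
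\begin{equation}\label{eq:dec}
X_k=\sum_{\z}[\z]\,Y_k^{p-|\z|}(a),
\end{equation}
where $\z$ runs over the sets of at most $p$ such particles, including the empty set.

Put $\kappa=(\alpha\wedge2)/2$ and $m(a)=1+\int_{(1,a]}x^\alpha\nu(dx)$. By Karamata's theorem, $m$ is slowly varying and $\sigma(a)^2\le a^{2-\kappa}$ for large $a$.

\begin{Lem}\label{lem:small}
The following hold for all sufficiently large $a$ and all $j\le p$.
\begin{enumerate}[(i)]
\item $\PP(|Y_k^j(a)|>(ta)^j)\le3e\,a^{-\kappa t}$ for $t\ge1$.
\item $\E|Y_k^j(a)|^\alpha\le Cm(a)^j$.
\item For each finite $A\subset\N$ there is a copy $\tilde Y$ of the array $Y$, independent of $\{Y_k^i(a):k\in A,\ i\le p\}$, such that $\E|Y_l^j(a)-\tilde Y_l^j(a)|^2\le4a^{2j}\sum_{k\in A}u(|k-l|)$ for all $l$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Let $P_i$ be the sum of $(x/a)^i$ over the weights with $|x|\le a$ that visit $k$, and let $e^\lambda=a^\kappa$. For $|v|\le1$, both $\cosh(\lambda v)-1$ and $e^{\lambda v^2}-1$ are at most $e^\lambda v^2$. So $\E e^{\pm\lambda P_1}$ and $\E e^{\lambda P_2}$ are at most $\exp(a^{\kappa-2}\sigma(a)^2)\le e$. Also $|P_i|\le P_2$ for $i\ge2$. Hence $|P_i|\le t$ for all $i$, except on an event of probability at most $3e\,a^{-\kappa t}$. Newton's identities $je_j=\sum_{i=1}^j(-1)^{i-1}e_{j-i}P_i$, with $e_j=Y_k^j(a)/a^j$, then give $|e_j|\le t^j$ by induction.

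(ii) Fix a large $a_0$. By (i), each $Y_k^j(a_0)$ has all moments. For $a\ge2a_0$ write $Y_k^j(a)=\sum_iY_k^{j-i}(a_0)e_i$, where $e_i$ is now formed from the $N$ weights with $a_0<|x|\le a$ that visit $k$. These weights are independent of $Y(a_0)$. The variable $N$ is Poisson with mean at most $\bnu(a_0)$, and $\E(|e_i|^\alpha\mid N)\le\binom Ni^{\alpha+1}(Cm(a))^i$. This proves (ii).

(iii) Obtain $\tilde Y$ by replacing the process of particles that visit $A$ with an independent copy. In $Y_l^j(a)$, the sum of the terms containing such a particle has second moment at most $\sigma(a)^{2j}\mu(l\in R,\ R\cap A\ne\emptyset)$. The same holds in $\tilde Y_l^j(a)$, and all other terms agree. Finally $\mu(l\in R,\ R\cap A\ne\emptyset)\le\sum_{k\in A}u(|k-l|)$.
\end{proof}

\subsection{Products of truncated weights}
Let $a_n\to\infty$, $r\ge2$ and $K>0$. Put
\[
H_{n,r}^K(t):=\nu^{\otimes r}\{\x\in(a_n,Kb_n]^r:[\x]>t\}.
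\]
The next lemma is a truncated version of the closure of regular variation under products \cite{EG}. It shows that the truncation is not felt, whatever the slowly varying part of $\bnu$.

\begin{Lem}\label{lem:prod}
If $t_n/a_n^r\to\infty$ and $t_n/b_n^r\to0$, then $H_{n,r}^K(yt_n)\sim y^{-\alpha}H_{n,r}^1(t_n)$ for all $K,y>0$. The asymptotics are unchanged if $a_n$ is replaced by $2a_n$.
\end{Lem}
Since the sequence $t_n$ is arbitrary, the equivalence is uniform between any two such sequences.
\begin{proof}
Write $a=a_n$ and $B=Kb_n$, and note that $B/a\to\infty$. Let $Q$ be the normalized restriction of $\nu^{\otimes r}$ to $S=\{\x\in(a,B]^r:[\x]>t_n\}$. We claim that for each $\theta\in(0,1)$,
\begin{equation}\label{eq:edge}
Q(x_1>\theta B)\to0\quad\text{and}\quad Q(x_1\le2a)\to0.
\end{equation}
Fix $N\in\N$ and $j\ne1$, and freeze all coordinates except $x_1$ and $x_j$. The section of $S$ has the form $S'=\{(x_1,x_j)\in(a,B]^2:x_1x_j>t'\}$. Below, $n$ is large depending on $N$, but constants depend on neither $N$ nor $t'$.

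Put $v=a\vee(t'/B)$. The part of $S'$ where $x_1>\theta B$ and $x_j\le2^{-N-2}B$ has mass at most $\bnu(\theta B)\bnu(v)$. It is empty unless $v\le2^{-N-2}B$. In that case $S'$ contains the disjoint boxes
\[
(2^{-i-1}B,2^{-i}B]\times(2^{i+1}v,2^{i+2}v],\qquad1\le i\le N,
\]
each of mass at least $c\,\bnu(B)\bnu(v)$. Hence $Q(x_1>\theta B,\ x_j\le2^{-N-2}B)\le C_\theta/N$. The set where all coordinates exceed a fixed multiple of $B$ has mass $O(\bnu(B)^r)$. Its $Q$-probability tends to zero, because $S$ eventually contains $(\eta B,B]^r$ for every $\eta>0$. This proves the first claim.

Next let $x_1\le2a$. Since $t_n/a^r\to\infty$, some $x_j$ exceeds $2^{N+1}a$. Now put $v=2^{N+1}a\vee(t'/2a)$. The part of $S'$ where $x_1\le2a$ and $x_j>2^{N+1}a$ has mass at most $\bnu(a)\bnu(v)$. It is empty unless $v<B$. In that case $S'$ contains the disjoint boxes
\[
(2^{i+2}a,2^{i+3}a]\times(2^{-i-1}v,2^{-i}v],\qquad1\le i\le N,
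\]
each of mass at least $c\,\bnu(a)\bnu(v)$. Thus $Q(x_1\le2a)\le C/N$, and \eqref{eq:edge} follows.

By \eqref{eq:edge} and symmetry, decreasing $K$ or doubling $a_n$ changes $H^K_{n,r}(t_n)$ by a factor $1+o(1)$. Given $x_2,\dots,x_r$, the $Q$-law of $x_1$ is $\nu$ conditioned on $(v,B]$, where now $v=a\vee(t_n/x_2\cdots x_r)$. The first claim gives $v/B\to0$ in probability. The second gives $Q(v=a)\to0$, since on $\{v=a\}$ the conditional probability of $x_1\le2a$ is bounded below. Hence for $y>1$,
\[
Q([\x]>yt_n)=\int\frac{\nu((yv,B])}{\nu((v,B])}\,dQ+o(1)\to y^{-\alpha}.
\]
For $y<1$, apply this to the sequence $yt_n$.
\end{proof}

\subsection{Poisson approximation}
We use the following variant of the inequalities in \cite{AGG,J}.

\begin{Lem}\label{lem:poi}
Let $\Pi$ be a Poisson process with finite diffuse intensity. Let $\mathcal A$ be a measurable family of nonempty sets of at most $p$ points, and let $\cN$ count the subsets of $\Pi$ in $\mathcal A$. Let $\Delta$ be the expected number of ordered pairs of distinct, intersecting such subsets. Then $|\PP(\cN=0)-e^{-\E\cN}|\le\Delta$.
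\end{Lem}
\begin{proof}
Put $g(t)=\E t^{\cN}$ for $t\in[0,1]$. By the Mecke formula, $g'(t)=\int_{\mathcal A}\E t^{\cN+D_\z}d\z$. Here $d\z$ is the intensity of subsets of $\Pi$, and $D_\z$ counts the other members of $\mathcal A$ in $\Pi\cup\z$ that meet $\z$. Hence $|g'(t)-g(t)\E\cN|\le\int_{\mathcal A}\E D_\z\,d\z=\Delta$. Now integrate the derivative of $g(t)e^{-t\E\cN}$ over $[0,1]$.
\end{proof}

\section{Convergence of random sup-measures, $\beta_p>0$}\label{sec:super}
We follow the truncation scheme of \cite{SW,BW}. Let $R_{n,i}$ be i.i.d.\ with law $\mu_{n,1}/w_n$, and put $R_{n,S}=\bigcap_{i\in S}R_{n,i}$, with $R_{n,\emptyset}=\{1,\dots,n\}$.

\begin{Lem}\label{lem:sets}
For each $\ell$, we have $R_{n,S}/n\Rightarrow\bigcap_{i\in S}\cR_i$ as random closed subsets of $[0,1]$, jointly over the nonempty $S\subset\{1,\dots,\ell\}$.
\end{Lem}
\begin{proof}
For $F$ as in \eqref{eq:BW}, this is \cite[Theorem 5.4]{SW}. By \cite[Theorem 2.1]{SW}, if finitely many random closed sets converge jointly, and each of their intersections converges marginally to the corresponding intersection, then all intersections converge jointly. So it suffices to show that $R_{n,S}/n$ has a limit law depending only on $\beta$ and $r=|S|$. That law is then identified by the known case.

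The set $R_{n,S}$ is nonempty with probability $w_{n,r}/w_n^r$, and it then has law $\mu_{n,r}/w_{n,r}$. If $\beta_r\le0$, this probability tends to zero by Lemma \ref{lem:ren}. If $\beta_r>0$, its limit depends only on $(\beta,r)$, and $\bF_r\in\RV_{-\beta_r}$. The stable functional limit theorem then shows that $\tau^{(r)}/n$ converges to a $\beta_r$-stable regenerative set. By \eqref{eq:first}, the conditional limit of $R_{n,S}/n$ is the trace on $[0,1]$ of that set, shifted by an independent $\mathrm{Beta}(1-\beta_r,1)$ variable.
\end{proof}

Let $\Omega_{n,K}$ be the event that no particle with $|x|>Kb_n$ visits $[1,n]$. Then $\PP(\Omega_{n,K})\to e^{-K^{-\alpha}}$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Fix $\epsilon\in(0,1)$, and consider the particles with $|x|>\epsilon b_n$ that visit $[1,n]$. Their weights $x_i$, divided by $b_n$, converge in law to the finite point process $\{\varepsilon_i\Gamma_i^{-1/\alpha}:\Gamma_i<\epsilon^{-\alpha}\}$. Their traces on $[1,n]$ are independent marks $R_{n,i}$. Let $X_k^\epsilon$ be the sum \eqref{eq:X} restricted to these particles.

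Let $I$ be an open interval. If $R_{n,S}\cap nI$ is nonempty, its first point lies in a given $R_{n,i}$, $i\notin S$, with conditional probability $1/w_n$. So, with probability tending to one,
\[
\max_{k/n\in I}X_k^\epsilon=\max\{e_p((x_i)_{i\in S}):R_{n,S}\cap nI\ne\emptyset\},
\]
where $e_p=0$ if $|S|<p$. The sets $\cR_i$ almost surely avoid any fixed point. By Lemma \ref{lem:sets}, the right side divided by $b_n^p$ therefore converges, jointly over finitely many intervals, to the same expression in the limiting weights and sets. As $\epsilon\downarrow0$, this limit increases to $\cM_{\alpha,\beta,p}(I)\vee0$. Moreover $\cM_{\alpha,\beta,p}(I)>0$ almost surely, because disjoint $p$-sets $S$ give independent trials, each with the same positive chance of a positive value.

It remains to bound $X_k-X_k^\epsilon$. Fix $t\ge1$ with $nb_n^{-\kappa t}\to0$. By Lemmas \ref{lem:ren} and \ref{lem:small}(i), with probability tending to one, no time lies in $q$ of the sets $R_{n,i}$, and $|Y_k^j(\epsilon b_n)|\le(t\epsilon b_n)^j$ for all $k\le n$ and $j\le p$. On $\Omega_{n,K}$, formula \eqref{eq:dec} then gives $\max_{k\le n}|X_k-X_k^\epsilon|\le C_K\epsilon b_n^p$. Let $n\to\infty$, $\epsilon\to0$ and $K\to\infty$, in this order.
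\end{proof}

\section{Convergence of random sup-measures, $\beta_p\le0$}\label{sec:sub}
Now $q\le p$, and we treat the critical and subcritical regimes together. Fix $K>0$, and put
\begin{equation}\label{eq:delta}
a_n=n^\delta,\qquad D_n=n^{2p\delta},\qquad\text{where }0<\delta<\frac{\beta_{q-1}}{10p(1+\alpha)}.
\end{equation}
A particle is \emph{large} if $a_n<|x|\le Kb_n$. Let $\rho_n$ be the restriction of $\rho$ to these weights. Let $\hat Y_k^j$ be the point of $[-D_n,D_n]$ nearest to $Y_k^j(a_n)$. The array $\hat Y$ is stationary and independent of the large particles.

A \emph{tuple} is a set $\z$ of $r\in\{q,\dots,p\}$ large particles whose set $R_\z$ of common visits in $[1,n]$ is nonempty. Put
\[
W_k(\z):=[\z]\,\hat Y_k^{p-r},\qquad V(\z):=\max_{k\in R_\z}W_k(\z).
\]
We write $d\z$ for the intensity of tuples, which is the restriction of $\sum_{r=q}^p(\rho_n\otimes\mu)^{\otimes r}/r!$ to $\{R_\z\ne\emptyset\}$. Inside such integrals, $\PP$ refers to $\hat Y$. The normalization is
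\begin{equation}\label{eq:cn}
c_n:=\inf\{t>0:\Lambda_n^1(t)\le1\},\qquad\text{where}\quad\Lambda_n^K(t):=\int\PP(V(\z)>t)\,d\z.
\end{equation}
We first determine the asymptotics of $\Lambda_n^K$. We then show that the tuples with $V(\z)$ of order $c_n$ are asymptotically Poisson, and finally that they account for all the extremes.

\subsection{The intensity of clusters}
Let $N_{n,r}(t)$ be the expected number of pairs $(\z,k)$ with $|\z|=r$, $k\in R_\z$ and $|W_k(\z)|>t$. Markov's inequality and Lemma \ref{lem:small}(ii) give
\begin{equation}\label{eq:N}
N_{n,r}(t)=\frac n{r!}\E H_{n,r}^K\big(t/|\hat Y_1^{p-r}|\big)\le nt^{-\alpha}m(Kb_n)^r\,\E|Y_1^{p-r}(a_n)|^\alpha\le n^{1+o(1)}t^{-\alpha}.
\end{equation}

\begin{Lem}\label{lem:Lambda}
We have $c_n=n^{1/\alpha+o(1)}$, and $\Lambda_n^K(yc_n)\to y^{-\alpha}$ for all $K,y>0$.
\end{Lem}
\begin{proof}
The upper bound on $c_n$ follows from $\Lambda_n^K\le\sum_rN_{n,r}$ and \eqref{eq:N}. For the lower bound, take $t=n^{1/\alpha-\epsilon}$ with $\epsilon$ small. Since $1/p\le1-\beta$, eventually $(t^{1/p},2t^{1/p}]\subset(a_n,b_n]$. The tuples of size $p$ then give
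\[
\Lambda_n^1(t)\ge\frac{w_{n,p}}{2\,p!}\,\nu((t^{1/p},2t^{1/p}])^p=n^{\alpha\epsilon+o(1)}.
\]

For the second claim, note that $V(\z)$ is $|[\z]|$ times a factor that does not depend on the absolute values of the weights. Integrating over the signs, the sets and $\hat Y$ first, we get
\[
\Lambda_n^K(t)=\sum_{r=q}^p\int_{(0,D_n]}H_{n,r}^K(t/v)\,\pi_{n,r}(dv).
\]
The measure $\pi_{n,r}$ does not depend on $K$ or $t$, and its mass is at most $w_{n,r}=o(w_n^r)$. For fixed $\eta>0$, we have $H^K_{n,r}(\eta b_n^r)\le\bnu(\eta K^{1-r}b_n)^r=O(w_n^{-r})$. Hence, if $\eta_n\to0$ slowly enough, the values of $v$ with $c_n/v>\eta_nb_n^r$ contribute $o(1)$ to both $\Lambda_n^K(yc_n)$ and $\Lambda_n^1(c_n)$. Lemma \ref{lem:prod} applies uniformly to the remaining $v$, because $c_n/(D_na_n^p)\to\infty$. Thus
\[
\Lambda_n^K(yc_n)=(y^{-\alpha}+o(1))\Lambda_n^1(c_n)+o(1).
\]
Finally, $\Lambda_n^1(c_n)\le1<\Lambda_n^1(yc_n)$ for every $y<1$, which forces $\Lambda_n^1(c_n)\to1$.
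\end{proof}

The tuples with $|[\z]|>c_nD_n^2$ have total intensity at most $n^{1+o(1)}(c_nD_n^2)^{-\alpha}\to0$. Those with $|[\z]|<c_nD_n^{-2}$ satisfy $|W_k(\z)|\le c_n/D_n$. So we may, and from now on do, count only tuples with
\begin{equation}\label{eq:keep}
D_n^{-2}\le|[\z]|/c_n\le D_n^2.
\end{equation}
The definition of $\Lambda_n^K$ stays as it is.

\subsection{Two-moment estimates}
For $j\ge0$, let $\int_{(j)}$ denote integration against the intensity of ordered pairs of distinct tuples with exactly $j$ particles in common. We write such a pair as $\z=\vs\cup\vt$ and $\z'=\vs\cup\vt'$, with $|\vs|=j$. The first lemma shows that for $j<q$ the two tuples see almost independent environments.

\begin{Lem}\label{lem:dec}
There is a function $\mathcal E_n(\z,\z')\ge0$, with $\int_{(j)}\mathcal E_n\to0$ for $0\le j<q$, such that for all $h,h',\epsilon>0$,
\[
\PP(V(\z)>hc_n,\ V(\z')>h'c_n)\le\PP(V(\z)>hc_n)\,\PP(V(\z')>(h'-\epsilon)c_n)+\epsilon^{-2}\mathcal E_n(\z,\z').
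\]
\end{Lem}
\begin{proof}
Apply Lemma \ref{lem:small}(iii) with $A=R_\z$, and define $\tilde V(\z')$ from $\tilde Y$. It has the law of $V(\z')$ and is independent of $V(\z)$. The truncation at $\pm D_n$ is $1$-Lipschitz and $a_n^{2p}=D_n$. By Chebyshev's inequality and \eqref{eq:keep},
\[
\epsilon^2\,\PP(|V(\z')-\tilde V(\z')|>\epsilon c_n)\le\mathcal E_n(\z,\z'):=4D_n^5\sum_{k\in R_\z,\ l\in R_{\z'}}u(|k-l|).
\]
This gives the inequality.

Integrating the last sum over the sets gives
\[
\sum_{k,l\le n}u(|k-l|)^{j+1}\le2nU_{j+1}(n)=n^{1+(\beta_{j+1})_++o(1)}.
\]
Given $\vs$, the weights of $\vt$ allowed by \eqref{eq:keep} have mass at most $n^{o(1)}(|[\vs]|D_n^2/c_n)^\alpha$, by Markov's inequality. The same holds for $\vt'$. Moreover
\[
\int|[\x]|^{2\alpha}\rho_n^{\otimes j}(d\x)\le(Kb_n)^{j\alpha}m(Kb_n)^j=n^{1-\beta_j+o(1)}.
\]
Altogether $\int_{(j)}\mathcal E_n\le D_n^{5+4\alpha}n^{(\beta_{j+1})_+-\beta_j+o(1)}$. For $j<q$ we have $\beta_j-(\beta_{j+1})_+=\min\{1-\beta,\beta_j\}\ge\beta_{q-1}$, so this tends to zero by \eqref{eq:delta}.
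\end{proof}

\begin{Lem}\label{lem:overlap}
For $y>0$ and $j\ge1$, we have $\int_{(j)}\PP(V(\z)>yc_n,\ V(\z')>yc_n)\to0$.
\end{Lem}
\begin{proof}
First let $j\ge q$. By symmetry we may assume $\vt'\ne\emptyset$. Bound the probability by
\[
\sum_{k\in R_\z}\sum_{l\in R_{\z'}}\PP(|W_k(\z)|>yc_n).
\]
The sets with $k\in R_\z$ and $l\in R_{\z'}$ have mass $u(|k-l|)^j$. So the integral is at most $C\sum_rN_{n,r}(yc_n)U_j(n)\bnu(a_n)\le n^{-\alpha\delta+o(1)}$.

Now let $1\le j<q$. For a vector $\x$ of $j$ nonzero weights and a finite $A\subset\N$, put
\[
\Phi_\x(A):=\sum_{r=q}^p\int\PP\big([\x][\vt]\hat Y_k^{p-r}>yc_n/2\text{ for some }k\in A_\vt\big)\,(\rho_n\otimes\mu)^{\otimes(r-j)}(d\vt),
\]
where $A_\vt$ is the set of times in $A$ visited by all particles of $\vt$. By stationarity, $\Phi_\x$ is a capacity. Put $g_n(\x)=\int\Phi_\x\,d\mu_{n,j}$. By Lemma \ref{lem:dec} with $\epsilon=y/2$ and Lemma \ref{lem:cap}(i), the integral in question is at most
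\begin{equation}\label{eq:g}
C\iint\Phi_\x^2\,d\mu_{n,j}\,\rho_n^{\otimes j}(d\x)+o(1)\le\frac C{w_{n,j}}\int g_n^2\,d\rho_n^{\otimes j}+o(1).
\end{equation}
We have $\int g_n\,d\rho_n^{\otimes j}\le p!\,\Lambda_n^K(yc_n/2)=O(1)$.

The sign of $[\vt]$ is symmetric, so $g_n(\x)$ is an increasing function of $|[\x]|$. Let $g_n^*$ be its supremum over $|x_i|\le Kb_n$. Integrating $g_n$ over $Kb_n<|x_i|\le2Kb_n$ gives
\[
g_n^*\,\nu((Kb_n,2Kb_n])^j\le p!\big(\Lambda_n^{2K}(yc_n/2)-\Lambda_n^K(yc_n/2)\big).
\]
The right side tends to zero, because the limit in Lemma \ref{lem:Lambda} does not depend on $K$. Thus $g_n^*=o(w_n^j)$. Since $\beta_j>0$, we have $w_{n,j}\asymp w_n^j$, and \eqref{eq:g} tends to zero.
\end{proof}

Consider the point process
\[
\xi_n:=\sum_{\z:\,V(\z)>0}\delta_{(V(\z)/c_n,\ \min R_\z/n)}.
\]

\begin{Prop}\label{prop:void}
Let $E=\bigcup_{i=1}^d(y_i,\infty)\times I_i$, with $y_i>0$ and intervals $I_i\subset[0,1]$. Then
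\[
\PP(\xi_n(E)=0)\to\exp\Big(-\int_E\alpha y^{-\alpha-1}dy\,dt\Big).
\]
For all $y,\eta>0$, the expected number of tuples with $V(\z)>yc_n$ and $\operatorname{diam}R_\z>\eta n$ tends to zero.
\end{Prop}
\begin{proof}
For $q\le r\le p$, apply Lemma \ref{lem:cap}(ii) to the capacities
\[
A\mapsto\int\PP\big([\x]\hat Y_k^{p-r}>yc_n\text{ for some }k\in A\big)\,\rho_n^{\otimes r}(d\x).
\]
Together with Lemma \ref{lem:Lambda}, this proves the second claim. It also gives $\E\xi_n((y,\infty)\times I)\to y^{-\alpha}|I|$ for every interval $I$. So the mean of $\cN_n:=\xi_n(E)$ converges to the integral in the statement.

Apply Lemma \ref{lem:poi} to the large particles visiting $[1,n]$, conditionally on $\hat Y$. By Lemma \ref{lem:overlap},
\[
\PP(\cN_n=0)=\E\exp(-\E(\cN_n\mid\hat Y))+o(1).
\]
We have $\E(\cN_n\mid\hat Y)=\int\ind{V(\z)>h(\z)c_n}d\z$, where $h(\z)=\min\{y_i:\min R_\z/n\in I_i\}$ and $\min\emptyset=\infty$. For $\epsilon<\min_iy_i$, Lemma \ref{lem:dec} with $j=0$ gives
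\[
\operatorname{Var}\E(\cN_n\mid\hat Y)\le\E\cN_n\sum_{i=1}^d\big(\Lambda_n^K((y_i-\epsilon)c_n)-\Lambda_n^K(y_ic_n)\big)+o(1).
\]
Letting $n\to\infty$ and then $\epsilon\to0$ shows that the variance tends to zero. The first claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}
\begin{Lem}\label{lem:red}
There is $C_0=C_0(\alpha,\delta)$ such that, for each $\epsilon>0$, the following holds on $\Omega_{n,K}$ outside an event of probability $o(1)$. For every $k\le n$, at most one tuple has $k\in R_\z$ and $|W_k(\z)|>\epsilon c_n$. If there is one, then $|X_k-W_k(\z)|\le C_0\epsilon c_n$. Otherwise $|X_k|\le C_0\epsilon c_n$.
\end{Lem}
\begin{proof}
Use \eqref{eq:dec} with $a=a_n$, and fix an integer $L>1/(\alpha\delta)$. By Lemma \ref{lem:small}(i) with $t=a_n$, we have $Y_k^j(a_n)=\hat Y_k^j$ for all $k\le n$ and $j\le p$ with probability tending to one. Except on an event of probability at most $n\bnu(a_n)^L\to0$, each $k\le n$ is visited by fewer than $L$ large particles. Then \eqref{eq:dec} has at most $C_0=2^L$ terms.

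Terms with $|\z|<q$ are bounded by $(Kb_n)^{q-1}D_n=n^{(1-\beta_{q-1})/\alpha+2p\delta+o(1)}=o(c_n)$. If two tuples exceed $\epsilon c_n$ at the same time $k$, one of them omits a large particle that visits $k$. This happens with probability at most $\sum_rN_{n,r}(\epsilon c_n)\bnu(a_n)\to0$.
\end{proof}

Fix open intervals $I_1,\dots,I_d$, levels $y_i>0$, and a small $\eta>0$. Let $I_i^+$ be the $\eta$-neighborhood of $I_i$ in $[0,1]$, and let $I_i^-$ be $I_i$ shortened by $\eta$ at both ends. Put $E^\pm=\bigcup_i(y_i\mp\eta,\infty)\times I_i^\pm$. Apply Lemma \ref{lem:red} with $C_0\epsilon<\eta$, and the second claim of Proposition \ref{prop:void}. On $\Omega_{n,K}$, outside an event of probability $o(1)$,
\[
\xi_n(E^+)=0\quad\Longrightarrow\quad M_n(I_i)\le y_ic_n\text{ for all }i\quad\Longrightarrow\quad\xi_n(E^-)=0.
\]
Let $n\to\infty$, $\eta\to0$ and $K\to\infty$. Since $c_n$ does not depend on $K$, Proposition \ref{prop:void} yields $M_n/c_n\Rightarrow\cM_\alpha^{\rm is}$.

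If $p=q$, then $\Lambda_n^1(t)=w_{n,p}H^1_{n,p}(t)/(2\,p!)$. For $t=yc_n$, the constraints $x_i>a_n$ are automatic, since $a_nb_n^{p-1}=o(c_n)$. So the left side of \eqref{eq:cnq}, with $yc_n$ in place of $c_n$, tends to $y^{-\alpha}$. By monotonicity, \eqref{eq:cnq} determines $c_n$ up to equivalence. \qed

\section{Normalizations, clusters and partial sums, $\beta_p\le0$}\label{sec:cl}
By Theorem \ref{thm:main}(ii), different admissible values of $\delta$ give equivalent sequences $c_n$. We may therefore fix $c_n$ and let $\delta$ vary.

We also have $c_n/b_n^p\to0$. This is clear if $\beta_p<0$. If $\beta_p=0$ and $c_n\ge\eta b_n^p$ along a subsequence, then $\Lambda_n^1(c_n)=O(w_{n,p}/w_n^p)\to0$ along it, contradicting Lemma \ref{lem:Lambda}.

\subsection{Proof of Proposition \ref{prop:const}}
Let $\nu_0$ be the measure under which $s=\alpha\log x$ has density $s^\gamma e^{-s}$ on $(1,\infty)$. Both $\nu$ and $\nu_0$ are images of Lebesgue measure under the inverses of their tails. By \eqref{eq:log}, these inverses are asymptotically equivalent at zero. So passing from $\nu$ to $\nu_0$ multiplies each large weight by $1+o(1)$. By Lemma \ref{lem:prod}, this does not affect the asymptotics of $H^1_{n,p}(c_n)$. Hence
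\begin{equation}\label{eq:slice}
c_n^\alpha H_{n,p}^1(c_n)\sim\int_0^\infty e^{-v}\int_{\substack{s_1+\dots+s_p=\alpha\log c_n+v\\ \alpha\delta\log n<s_i<\alpha\log b_n}}(s_1\cdots s_p)^\gamma\,ds_1\cdots ds_{p-1}\,dv.
\end{equation}

Let $\beta_p=0$, and put $L_n=\alpha\log(b_n^p/c_n)$. Then $L_n\to\infty$ and $L_n=o(\log n)$. In \eqref{eq:slice}, each $s_i\sim p^{-1}\log n$ uniformly, and the inner domain has volume $(L_n-v)_+^{p-1}/(p-1)!$. Since $\Lambda_n^1(c_n)\to1$,
\[
c_n^\alpha\sim\frac{w_{n,p}}{2\,p!}\,(p^{-1}\log n)^{p\gamma}\frac{L_n^{p-1}}{(p-1)!}.
\]
As $b_n^\alpha\sim w_n(p^{-1}\log n)^\gamma$, this gives $e^{L_n}L_n^{p-1}\asymp w_n^p/w_{n,p}$. So $L_n\sim\log(w_n^p/w_{n,p})$, and the first formula follows.

Let $\beta_p<0$, and let $J_\delta$ be the integral $J$ restricted to $s_i>\alpha\delta$. By dominated convergence, \eqref{eq:slice} is asymptotic to $J_\delta(\log n)^{p(\gamma+1)-1}$. If $p=q$, then $s_i>\beta_{p-1}>\alpha\delta$ throughout the domain of $J$. So $J_\delta=J$, and the second formula follows from $w_{n,p}\sim\vartheta n$.

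There remains the case $q<p$ and $\gamma>-1$. Here $m(x)\asymp(\log x)^{\gamma+1}$. In the rest of the paper, constants $C$ are independent of $\delta$, $K$ and $y$, and bounds hold for $n$ large depending on these. For $1\le r\le p$ and $t\ge n^{1/(2\alpha)}$,
\begin{equation}\label{eq:tail}
\nu^{\otimes r}\{\x\in(1,Kb_n]^r:[\x]>t\}\le Ct^{-\alpha}(\log n)^{r(\gamma+1)-1}.
\end{equation}
Indeed, the largest coordinate lies in $(n^{1/(2p\alpha)},Kb_n]$, where $x^\alpha\bnu(x)\le C(\log n)^\gamma$. Integrate it first. Each other coordinate then contributes a factor $m(Kb_n)$. If some coordinate is required to be at most $a_n$, one of these factors becomes $m(a_n)$, so \eqref{eq:tail} gains a factor $\delta^{\gamma+1}$.

Put $A_n=nc_n^{-\alpha}(\log n)^{p(\gamma+1)-1}$. Eventually $yc_n/D_n\ge n^{1/(2\alpha)}$. By the equality in \eqref{eq:N}, the bound \eqref{eq:tail} and Lemma \ref{lem:small}(ii),
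\begin{equation}\label{eq:short}
\sum_{r=q}^{p-1}N_{n,r}(yc_n)\le Cy^{-\alpha}\delta^{\gamma+1}A_n.
\end{equation}
Therefore
\[
1+o(1)=\Lambda_n^1(c_n)=A_n\Big(\frac{\vartheta J_\delta}{2\,p!}+o(1)+O(\delta^{\gamma+1})\Big).
\]
Letting $\delta\to0$ gives $A_n\to2\,p!/(\vartheta J)$. \qed

\subsection{Proof of \eqref{eq:pp}}
Consider the tuples of full size:
\[
\zeta_n:=\sum_{|\z|=p}\delta_{([\z]/c_n,\ \min R_\z/n,\ |R_\z|/U_p(n))}.
\]
Their intensity factorizes into a part for the weights and a part for the sets. For the weights, $w_{n,p}H_{n,p}^K(yc_n)/(2\,p!)\to\theta_\delta y^{-\alpha}$, where $\theta_\delta=1$ if $p=q$ and $\theta_\delta=J_\delta/J$ otherwise.

For the sets, the number of points of $\tau^{(p)}$ before its first gap longer than $n$ is geometric with parameter $\bF_p(n)\sim1/U_p(n)$. By \eqref{eq:gap}, with probability tending to one it equals $|\tau^{(p)}\cap[0,l]|$ for all $l\in[\epsilon n,n]$. So by \eqref{eq:first}, under $\mu_{n,p}/w_{n,p}$,
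\[
\big(\min R/n,\ \operatorname{diam}R/n,\ |R|/U_p(n)\big)\Rightarrow(T_1,0,Z).
\]

Two distinct $p$-tuples have independent signs. Hence Lemma \ref{lem:overlap} also shows that the expected number of intersecting pairs with $|[\z]|,|[\z']|>yc_n$ tends to zero. Lemma \ref{lem:poi} now gives the void probabilities of $\zeta_n$. Convergence of means and void probabilities on finite unions of continuity rectangles implies convergence to a simple point process \cite[Chapter 4]{K}. So $\zeta_n$ converges to a Poisson process with intensity
\begin{equation}\label{eq:zeta}
\theta_\delta\,\alpha|x|^{-\alpha-1}dx\,dt\,\PP(Z\in ds).
\end{equation}

Let $f$ be continuous on $[-\infty,\infty]\times[0,1]$ and vanish for $|x|\le2y$. By \eqref{eq:short}, outside an event of probability $Cy^{-\alpha}\delta^{\gamma+1}$, no tuple of size less than $p$ has $|W_k(\z)|>yc_n$ at a time $k\in R_\z$. If $p=q$, there are no such tuples and this event is not needed.

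Exclude also the complement of $\Omega_{n,K}$ and the exceptional event of Lemma \ref{lem:red}, with $C_0\epsilon<y$. Then the sets $R_\z$ of the $p$-tuples with $|[\z]|>yc_n$ are disjoint. On each of them $|X_k-[\z]|\le C_0\epsilon c_n$, and elsewhere $|X_k|\le2yc_n$. As $\epsilon$ is arbitrary and $f$ is uniformly continuous, on the remaining event
\[
\frac1{U_p(n)}\sum_{k=1}^nf(X_k/c_n,k/n)=\int sf(x,t)\,\zeta_n(dx,dt,ds)+o_{\PP}(1).
\]
Let $n\to\infty$, and then $\delta\to0$ and $K\to\infty$. Since $\theta_\delta\to1$, we obtain \eqref{eq:pp}. \qed

\subsection{Proof of \eqref{eq:fclt}}
On $\Omega_{n,K}$, we have $\sum_{k\le nt}X_k=\sum_\z[\z]\,|R_\z\cap[1,nt]|$. Here $\z$ runs over all $p$-sets of particles with $|x_i|\le Kb_n$ and $R_\z\ne\emptyset$. Fix $y\in(0,1)$ and put $\langle\z\rangle=\prod_i(|x_i|\vee1)$. We split the sum into three parts.

\emph{Part 1: $\langle\z\rangle>yc_n$ and all particles are large.} This part consists of a tight number of monotone ramps, of durations $o(1)$, at asymptotically distinct times in $(0,1)$. After division by $c_nU_p(n)$, it therefore converges in $M_1$. The limit is the compound Poisson process with a jump $sx$ at time $t$ for each point of \eqref{eq:zeta} with $|x|>y$.

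\emph{Part 2: $\langle\z\rangle>yc_n$ and some particle is not large.} If $p=q$, this part is eventually empty, since $a_n(Kb_n)^{p-1}=o(c_n)$. Otherwise, look at the weights in $\z$ with $|x_i|>1$. Either there are fewer than $p$ of them, or one has $|x_i|\le a_n$. By \eqref{eq:tail}, the comment after it, and a union bound over $k\le n$, this part is empty except with probability $Cy^{-\alpha}\delta^{\gamma+1}+o(1)$.

\emph{Part 3: $\langle\z\rangle\le yc_n$.} Let $S_l$ be this part at $t=l/n$, and let $v_l=\sum[\z]^2|R_\z\cap[1,l]|^2$ over the same sets. Given everything except the signs, $S_l-S_k$ is a Rademacher chaos of degree $p$ with variance at most $v_l-v_k$, for $k<l$. By Bonami's hypercontractive inequality, its fourth moment is at most $9^p(v_l-v_k)^2$. The maximal inequality \cite[Theorem 10.2]{B} then bounds the conditional probability of $\max_{l\le n}|S_l|\ge\lambda$ by $Cv_n^2/\lambda^4$.

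To estimate $v_n$, put $H(t)=\sum_{r=0}^p\nu^{\otimes r}\{\x\in(1,Kb_n]^r:[\x]>t\}$. We have $\int|R|^2d\mu_{n,p}\le2nU_p(n)$ and $\sigma(1)<\infty$. Hence
\[
\E v_n\le CnU_p(n)\int_0^{yc_n}tH(t)\,dt.
\]
Since $H(t)\le n^{o(1)}t^{-\alpha}$ and $\alpha<2$, the range $t\le c_n/D_n$ contributes $o(c_n^2/w_{n,p})$ to the integral. Fix $\alpha'\in(\alpha,2)$. We claim that
\[
w_{n,p}H(t)\le C(c_n/t)^{\alpha'},\qquad c_n/D_n\le t\le c_n.
\]
If $q<p$, this follows from \eqref{eq:tail} and Proposition \ref{prop:const}. If $p=q$, then $H=H_{n,p}^K$ on this range, because $a_n(Kb_n)^{p-1}=o(c_n/D_n)$. Lemma \ref{lem:prod} gives $H_{n,p}^K(t/2)\le2^{\alpha'}H_{n,p}^K(t)$ uniformly there. The claim follows by iterating from $w_{n,p}H_{n,p}^K(c_n)\to2\,p!$. Consequently
\[
\limsup_{n\to\infty}\frac{\E v_n}{(c_nU_p(n))^2}\le Cy^{2-\alpha'}.
\]
So Part 3 is negligible in the supremum norm as $y\to0$, uniformly in $\delta$ and $K$.

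Now let $n\to\infty$, then $\delta\to0$ and $K\to\infty$, and finally $y\to0$. The symmetric compound Poisson processes of Part 1 converge to the L\'evy process in \eqref{eq:fclt}, because $\alpha<2$ and $\E Z^2<\infty$. This completes the proof. \qed

\end{document}
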